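\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Comm}{Comm}
\newcommand{\mls}{\mathrm{MLS}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vb}{\partial_\infty}
\newcommand{\act}{\curvearrowright}

\begin{document}

\title{Refined geometric data and the boundary actions\\ of admissible groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
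\maketitle

\begin{abstract}\noindent
\textsc{Croke} and \textsc{Kleiner} classified the boundary actions of admissible groups of rank $2$ by geometric data attached to the vertex groups. \textsc{Grensing} gave an example in rank $3$ where the analogous data do not force an equivariant quasi-isometry to extend to the virtual boundary.

We show that this failure occurs for every admissible action of rank at least $3$, and we identify the missing invariants. They decide whether the quasi-isometry extends and whether the boundary actions are conjugate. This holds for all admissible groups of rank $3$ and, in any rank, for all residually finite ones and all generalized graph manifolds. For arbitrary admissible groups the conditions remain necessary, and the refined data decide whether geodesic segments are preserved up to an error sublinear in their length.
\end{abstract}

\section{Introduction}

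Let a group $\Gamma$ act geometrically on two Hadamard spaces $X$ and $X'$. Up to bounded error there is a unique equivariant quasi-isometry $\Phi\colon X\to X'$. Unless $\Gamma$ is hyperbolic, $\Phi$ need not extend continuously to the virtual boundaries \cite{BR}, and the two boundary actions need not be topologically conjugate \cite{CK}.

\textsc{Croke} and \textsc{Kleiner} \cite{CK} settled both questions for a class of actions modelled on $3$-dimensional graph manifolds. Each of the two properties holds precisely when certain geometric data of the vertex groups agree up to scale. They asked what should replace these data for other groups. \textsc{Grensing} \cite{Gr} introduced admissible actions of rank $k$ and their geometric data, the previous case being $k=2$. His theorem provides a pair of rank $3$ actions with equivalent data for which $\Phi$ does not extend. In rank $3$ he also recovered most of the data from a continuous extension. Later work includes a comparison of the rank $2$ boundaries up to cell-like equivalence by \textsc{Guilbault} and \textsc{Mooney} \cite{GM}, and \textsc{Hosaka}'s sufficient condition in terms of bounded tracking of geodesics \cite{Ho}. We know of no classification in any rank $k\geqslant3$.

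An admissible group of rank $k$ acts on a tree, and each vertex group has a normal subgroup $\Lambda_v\cong\ZZ^{k-1}$ with hyperbolic quotient. Let $m\leqslant k-2$ be the least rank of a finite intersection of the groups $\Lambda_v$. Then $X$ lies within bounded distance of a product $Y\times\RR^m$, where $Y$ has rank one. Our first result is that \textsc{Grensing}'s phenomenon is universal and that it affects the conjugacy class of the boundary action itself.

\begin{thmA}
Let $\Gamma\act X$ be any admissible action of rank $k\geqslant3$. There are admissible actions $\Gamma\act X_s$, $s>0$, all with the same geometric data as $X$ in the sense of \cite{Gr}, such that for $s\ne t$ no equivariant quasi-isometry $X_s\to X_t$ extends continuously to the virtual boundaries. If $k-m\geqslant3$, there is no equivariant homeomorphism $\vb X_s\to\vb X_t$ at all.
\end{thmA}

The missing invariants belong to the nontrivial finite intersections $A$ of the groups $\Lambda_v$, which we call \emph{fibres}. The commensurator of a fibre acts on a convex product $Y_A\times E_A\subset X$ with $E_A$ Euclidean. The \emph{refined geometric data} consist of its translation lengths on $Y_A$ and the cohomology class of its affine action on $E_A$. The \emph{reduced data} are obtained from these by discarding the common factor $\RR^m$; see Definition~\ref{df:data}. For $m=0$ the two notions coincide.

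We say that $\Gamma$ is \emph{of finite type} if each $\Lambda_v$ contains only finitely many fibres up to commensurability. By Lemma~\ref{lem:type} this holds whenever $k-m\leqslant3$, in particular in rank $3$. It also holds if $\Gamma$ is residually finite, and if the hyperbolic quotients are torsion-free, as they are for generalized graph manifolds.

\begin{thmB}
Let $\Gamma\act X$ and $\Gamma\act X'$ be admissible actions of rank $k\geqslant2$.
\begin{enumerate}
\item If $\Phi$ extends continuously to the virtual boundaries, then the refined geometric data are equivalent.
\item If $\vb X$ and $\vb X'$ are equivariantly homeomorphic, then the reduced geometric data are equivalent.
\end{enumerate}
If $\Gamma$ is of finite type, both converses hold.
\end{thmB}

For $k-m=2$ the reduced data involve only the vertex groups, so the condition $k-m\geqslant3$ in Theorem~A is sharp. Without a Euclidean factor the classification takes a simple form.

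\begin{corC}
Let $k\geqslant3$ and $m=0$, and let $\Gamma$ be of finite type. The following are equivalent:
\begin{enumerate}
\item $\vb X$ and $\vb X'$ are equivariantly homeomorphic.
\item $\Phi$ extends continuously to the virtual boundaries.
\item There is a $\lambda>0$ such that the translation lengths satisfy $|\gamma|_{X'}=\lambda|\gamma|_X$ for every $\gamma$ which lies in a subgroup isomorphic to $\ZZ^2$.
\end{enumerate}
The extension of $\Phi$ is then an isometry of the Tits boundaries.
\end{corC}

The finiteness condition serves to exclude commensurators which act on a fibre through an infinite group of rotations, as in the groups of \textsc{Leary} and \textsc{Minasyan} \cite{LM}. We do not know whether the converses in Theorem~B hold without it. In the last section we prove the following weaker equivalence, which needs no such condition.

\begin{thmD}
The refined geometric data of two admissible actions are equivalent if and only if $\Phi$ maps every segment $[x,y]$ into the $o(d(x,y))$-neighbourhood of $[\Phi x,\Phi y]$, uniformly in $x$ and $y$.
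\end{thmD}

\section{Preliminaries}

We refer to \cite{Ba} and \cite{BH} for spaces of non-positive curvature. Apart from asymptotic cones, all Hadamard spaces are locally compact. Equivariance of a quasi-isometry is understood up to bounded error, $N_R$ denotes the closed $R$-neighbourhood, and primed symbols refer to the second of two actions.

\subsection{Straight quasi-isometries}

For three points of a Hadamard space put $\epsilon=d(x,z)+d(z,y)-d(x,y)$. Euclidean comparison, applied to $z$ and the point of $[x,y]$ at distance $d(x,z)-\epsilon/2$ from $x$, gives
\begin{equation}\label{eq:excess}
d(z,[x,y])^2\leqslant2\,\epsilon\,d(x,z).
\end{equation}
We call a quasi-isometry $\Phi\colon Y\to Y'$ of Hadamard spaces \emph{straight} if there is a non-decreasing function $\theta$ with $\theta(t)=o(t)$ such that
\[
d(\Phi z,[\Phi x,\Phi y])\leqslant\theta(d(x,z))\qquad\text{whenever }z\in[x,y].
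\]
It is \emph{weakly straight} if this holds with $\theta(d(x,y))$ on the right. It \emph{extends continuously} if there is a map $\vb\Phi\colon\vb Y\to\vb Y'$ such that $x_n\to\xi$ implies $\Phi x_n\to\vb\Phi(\xi)$.

\begin{lem}\label{lem:straight}
Let a group act cocompactly by isometries on $Y$ and $Y'$. An equivariant quasi-isometry $\Phi\colon Y\to Y'$ extends continuously if and only if it is straight. In that case $\vb\Phi$ is an equivariant homeomorphism.
\end{lem}

\begin{proof}
By \cite[Lemma 2.5]{CK} a straight quasi-isometry extends continuously and $\vb\Phi$ is a topological embedding. It is onto because $\Phi$ is coarsely onto.

Suppose that $\Phi$ extends. For $z\in[x,y]$ put $f(p)=d(\Phi p,\Phi y)-d(\Phi p,\Phi z)$. We claim that for each $\varepsilon>0$ there is an $R$, independent of $x,y,z$, such that $|f(p)-f(q)|\leqslant\varepsilon$ for all $p,q\in[x,z]$ with $d(p,q)\leqslant1$ and $d(p,z)\geqslant R$. If not, take a sequence of counterexamples and group elements $\gamma_n$ for which $\gamma_np_n$ is bounded. Along a subsequence, $\gamma_nz_n$ and $\gamma_ny_n$ have a common limit $\xi\in\vb Y$. Then $\gamma_n\Phi z_n$ and $\gamma_n\Phi y_n$ both tend to $\vb\Phi(\xi)$, so their normalized distance functions converge locally uniformly to the same Busemann function. Since $\gamma_n\Phi p_n$ and $\gamma_n\Phi q_n$ are bounded, this is a contradiction.

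Summing along $[x,z]$ we obtain
\[
d(\Phi x,\Phi z)+d(\Phi z,\Phi y)-d(\Phi x,\Phi y)=f(z)-f(x)\leqslant\varepsilon\,d(x,z)+C_\varepsilon .
\]
By \eqref{eq:excess}, $\Phi$ is straight.
\end{proof}

\subsection{Rank one isometries}

A geodesic line $c$ in $Y$ has \emph{rank one} if it bounds no flat half-plane. By \cite[Lemmas III.3.1--3.3]{Ba} such a line has the following properties, where $o\in Y$ is any point.
\begin{itemize}
\item[(R1)] Any two points of $Y\cup\vb Y$ sufficiently close to $c(-\infty)$ and $c(\infty)$, respectively, are joined by a geodesic. All these geodesics meet a fixed ball, and the lines among them have rank one.
\item[(R2)] If isometries $\gamma_n$ satisfy $\gamma_n^{\pm1}o\to c(\pm\infty)$, then for large $n$ they have axes whose endpoints converge to $c(\pm\infty)$.
\item[(R3)] Let $c$ be an axis of an isometry $r$, with attracting and repelling endpoints $r^\pm$. Then $r^n\xi\to r^+$ for all $\xi\ne r^-$, and each $\xi\ne r^+$ in $\vb Y$ is joined to $r^+$ by a rank one line.
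\end{itemize}
Combining (R1) and (R3) gives:
\begin{itemize}
\item[(R4)] If $x_n\to\xi\neq r^+$ and $y_n\to r^+$ in $Y\cup\vb Y$, the geodesics $[x_n,y_n]$ meet a fixed ball.
\end{itemize}
An element $r$ of a group $G$ acting on $Y$ will be called \emph{regular} if it has a rank one axis and both $r^+$ and $r^-$ have infinite $G$-orbits. Part (a) of the next lemma is an instance of the coarse length spectrum rigidity of \textsc{Wan}, \textsc{Xu} and \textsc{Yang} \cite{WXY}. Part (b) is related to the uniqueness argument in \cite[Theorem 1.3]{CK}.

\begin{lem}\label{lem:rankone}
Let $G$ act isometrically on Hadamard spaces $Y\ni o$ and $Y'\ni o'$, and let $r\in G$ be regular for both actions.
\begin{itemize}
\item[(a)] If $|\gamma|_{Y'}=\lambda|\gamma|_Y$ for all $\gamma\in G$, then $d(o',\gamma o')=\lambda\,d(o,\gamma o)+O(1)$.
\item[(b)] Let the actions be cocompact and $f\colon\vb Y\to\vb Y'$ continuous and equivariant. Then every equivariant quasi-isometry $Y\to Y'$ extends continuously by $f$.
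\end{itemize}
\end{lem}

\begin{proof}
(a) Rescale so that $\lambda=1$. By symmetry it suffices to exclude a sequence with $d(o,\gamma_no)-d(o',\gamma_no')\to\infty$. We may assume $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$. Replacing $\gamma_n$ by $\alpha\gamma_n\beta^{-1}$, with $\alpha,\beta\in G$ fixed, replaces $\xi,\eta$ by $\alpha\xi,\beta\eta$. By regularity and (R3) we can thus bring $\xi$ and $\eta$ so close to $r^+$ and $r^-$ that a rank one line joins them. By (R2) and (R1), the $\gamma_n$ eventually have axes meeting a fixed ball. Hence
\[
d(o,\gamma_no)\leqslant|\gamma_n|_Y+O(1)=|\gamma_n|_{Y'}+O(1)\leqslant d(o',\gamma_no')+O(1),
\]
a contradiction.

(b) Suppose $\gamma_no\to\xi$ and $\gamma_no'\to\xi'$. We must show $\xi'=f(\xi)$, and may assume $\gamma_n^{-1}o\to\eta$ and $\gamma_n^{-1}o'\to\eta'$. The point $f(r^+)$ is fixed by $r$, so it is an endpoint of an axis of $r$ and has infinite orbit. Choose $\zeta\in Gr^+$ with $f(\zeta)\notin\{f(\eta),\eta'\}$. By (R4) the rays from $\gamma_n^{-1}o$ to $\zeta$ meet a fixed ball. The rays from $o$ to $\gamma_n\zeta$ therefore pass within bounded distance of $\gamma_no$, so $\gamma_n\zeta\to\xi$. Likewise $\gamma_nf(\zeta)\to\xi'$, and $\xi'=f(\xi)$ follows.
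\end{proof}

\section{Admissible actions}

\subsection{Fibres}

We use the description of admissibility given in \cite[Lemma 5]{Gr}.

\begin{df}\label{df:adm}
A geometric action $\Gamma\act X$ is \emph{admissible of rank} $k\geqslant2$ if $\Gamma$ acts without inversions and with finite quotient on a tree $\T$ with at least one edge, and the vertex and edge stabilizers have equivariantly chosen normal subgroups $\Lambda_v\lhd\Gamma_v$ and $\Lambda_e\lhd\Gamma_e$ such that:
\begin{enumerate}
\item $\Lambda_v\cong\ZZ^{k-1}$, the quotient $\Gamma_v/\Lambda_v$ is non-elementary hyperbolic, and $\Comm_\Gamma(\Lambda_v)=\Gamma_v$.
\item $\Lambda_e\cong\ZZ^k$ has finite index in $\Gamma_e$ and contains $\Lambda_v$ for both endpoints $v$ of $e$.
\item $\Lambda_e$ and $\Lambda_f$ are incommensurable for distinct edges $e,f$ with a common vertex.
\end{enumerate}
\end{df}

These conditions concern only the group, and we use the same tree and subgroups for all actions of $\Gamma$. The centralizer $\Delta_v$ of $\Lambda_v$ has finite index in $\Gamma_v$ by the flat torus theorem. It has finitely many orbits of edges at $v$, all of them infinite. For adjacent $v,w$ the groups $\Lambda_v,\Lambda_w$ are incommensurable, so their intersection has rank $k-2$.

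For a finite subtree $\sigma$ put $\Lambda_\sigma=\bigcap_{v\in\sigma}\Lambda_v$. Adding a vertex to $\sigma$ lowers the rank of $\Lambda_\sigma$ by at most one. For distinct edges $e,f$ at $v$, the group $\Gamma_e\cap\Gamma_f$ is commensurable with $\Lambda_v$. It follows that, for any two distinct edges,
\begin{equation}\label{eq:between}
\Lambda_e\cap\Lambda_f\text{ is commensurable with }\Lambda_\sigma,\text{ where $\sigma$ is the segment between $e$ and $f$.}
\end{equation}
Here $\sigma$ joins the nearest endpoints of $e$ and $f$, and may be a single vertex.

A \emph{fibre} is a nontrivial group $A=\Lambda_\sigma$. Commensurable fibres are not distinguished. We write $A_\RR=A\otimes\RR$ and $\Gamma_A=\Comm_\Gamma(A)$, and we let $\rho_A$ be the representation of $\Gamma_A$ on $A_\RR$ by conjugation. The vertices $v$ for which $\Lambda_v$ virtually contains $A$ form a $\Gamma_A$-invariant subtree $\T_A$, and $\Delta_v<\Gamma_A$ for $v\in\T_A$.

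Let $Z=\Lambda_\sigma$ have the least possible rank $m\geqslant0$. Then $Z$ is virtually contained in every $\Lambda_v$ and is commensurated by $\Gamma$. A fibre is \emph{essential} if its rank exceeds $m$, and a segment $\sigma$ is essential if $\rk\Lambda_\sigma>m$. The group $\Gamma$ is \emph{of finite type} if each vertex lies in $\T_A$ for only finitely many fibres $A$. The pairs $(v,A)$ with $v\in\T_A$ then fall into finitely many $\Gamma$-orbits.

\begin{lem}\label{lem:type}
$\Gamma$ is of finite type if $k-m\leqslant3$, or if all $\Gamma_v/\Lambda_v$ are torsion-free, or if $\Gamma$ is residually finite.
\end{lem}

\begin{proof}
Finiteness is clear for fibres of rank $k-1$ or $m$. Let $m<j<k-1$ and assume it for rank $j+1$. For a fibre $B$ of rank $j+1$ the group $\Gamma_B$ then has finitely many orbits of vertices in $\T_B$, and of edges meeting $\T_B$. In particular it is finitely generated.

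Let $A$ have rank $j$ and $v\in\T_A$. Growing a finite subtree of $\T_A$ from $v$, one vertex at a time, we can write $A=B\cap\Lambda_w$, where $\rk B=j+1$, $v\in\T_B$, and $w$ is adjacent to $\T_B$. Given $v$, there are finitely many choices of $B$ and of the $\Gamma_B$-orbit of $w$. So it suffices to show that $\rho_B(\Gamma_B)$ is finite. This group preserves the Euclidean norm given by translation length, so we only need an invariant lattice in $B_\RR$.

If $k-m\leqslant3$, then $B=\Lambda_v$ is such a lattice. In the torsion-free case we have $\Lambda_u\cap B_\RR=\Lambda_e\cap B_\RR$ for every $u\in\T_B$ and every edge $e$ at $u$. This lattice is therefore independent of $u$, hence invariant.

Finally let $\Gamma$ be residually finite and $B=\Lambda_\sigma$. The centralizer $B^+$ of $\bigcup_{u\in\sigma}\Delta_u$ contains $B$. For $u\in\sigma$ it lies in $\Gamma_u$, and its image in $\Gamma_u/\Lambda_u$ centralizes a subgroup of finite index and so is finite. Thus $B$ has finite index in $B^+$. Centralizers in residually finite groups are separable. By \cite{CKRW}, a separable commensurated subgroup of a finitely generated group has a subgroup of finite index which is normal in the whole group. Applied to $B^+<\Gamma_B$, this yields the lattice.
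\end{proof}

\subsection{Geometric decomposition}

The set $M_v=\Min_X(\Lambda_v)$ splits as $H_v\times E_v$, where $E_v$ is Euclidean and $\Gamma_v/\Lambda_v$ acts geometrically on $H_v$; see \cite[Section 3.2]{Gr}. Choose equivariantly a $\Gamma_e$-invariant $k$-flat $F_e\subset\Min_X(\Lambda_e)$ on which $\Lambda_e$ acts as a lattice. These \emph{walls} form a locally finite family. If $e$ is an edge at $v$, then $F_e=\ell_e\times E_v$ for a line $\ell_e\subset H_v$. We need two standard facts.
\begin{itemize}
\item[(W1)] $\Lambda_e\cap\Lambda_f$ acts cocompactly on $N_R(F_e)\cap N_R(F_f)$ for every $R$.
\item[(W2)] For distinct edges $e,f$ at $v$, every segment from $\ell_e$ to $\ell_f$ passes within uniformly bounded distance of both endpoints of a shortest such segment.
\end{itemize}
The first follows from proper discontinuity. It shows that $\ell_e$ and $\ell_f$ have no common endpoint. The second then follows from the hyperbolicity of $H_v$, see \cite[Section 2.4]{CK}. The bound is uniform because pairs of lines at bounded distance fall into finitely many orbits.

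\begin{lem}\label{lem:sep}
There are a continuous, coarsely Lipschitz, equivariant map $\pi\colon X\to\T$ and a constant $D$ with the following properties. The sets $N_D(M_v)$ cover $X$, and the preimage of the midpoint of $e$ lies in $N_D(F_e)$. If $v_0,e_1,v_1,\dots,e_n,v_n$ is a segment of $\T$, every path from $N_R(M_{v_0})$ to $N_R(M_{v_n})$ passes within $R+D$ of $F_{e_1},\dots,F_{e_n}$, in this order. If the path is a geodesic, the resulting $n+1$ pieces lie within $R+D$ of $M_{v_0},\dots,M_{v_n}$.
\end{lem}

\begin{proof}
Take a compactly supported continuous $\varphi\geqslant0$ on $X$ which is positive somewhere on each orbit. Fix a vertex $v$ and let $\pi(x)$ be the barycentre of the points $\gamma v$ with weights $\varphi(\gamma^{-1}x)$. This map is continuous and equivariant, hence coarsely Lipschitz. It is onto, since each edge cuts $\T$ into two unbounded parts.

The preimages of the midpoints, of the vertices, and of the closed balls of radius $\frac12$ about the vertices form locally finite equivariant families. Each of these sets is therefore cocompact under the corresponding stabilizer, and lies at uniformly bounded Hausdorff distance from $F_e$ or $M_v$. Prolong the given path at both ends, by at most $R+O(1)$, to $\pi^{-1}(v_0)$ and $\pi^{-1}(v_n)$. Its image then passes through the midpoints of $e_1,\dots,e_n$ in order. The last assertion follows from convexity.
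\end{proof}

\subsection{Geometric data}

For a fibre $A$ let $P_A$ be the union of all flats at finite Hausdorff distance from an $A$-orbit. This parallel set is closed and convex, and splits as $Y_A\times E_A$, where $E_A$ is a Euclidean affine space over $A_\RR$. The group $\Gamma_A$ preserves $P_A$ and the splitting, and it acts on $E_A$ with linear part $\rho_A$; compare \cite[II.2.14, II.7]{BH} and \cite{LM}. For $A=\Lambda_v$ we use instead the invariant subset $P_A=M_v$, with $Y_A=H_v$.

Fix an origin $0\in E_A$. Then $\tau_A(\gamma)=\gamma\cdot0\in A_\RR$ is a cocycle, and we put
\[
\mls_A\colon\Gamma_A\to\RR_{\geqslant0},\quad\gamma\mapsto|\gamma|_{Y_A},
\qquad\qquad
\Tau_A=[\tau_A]\in H^1(\Gamma_A;A_\RR).
\]
Both can be computed in any nonempty closed convex invariant subset $Y_0\times E_A$ of $P_A$. Let $U_A=A_\RR/Z_\RR$, and define $U_v$ and $U_e$ in the same way from $\Lambda_v$ and $\Lambda_e$.

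\begin{df}\label{df:data}
Two admissible actions have \emph{equivalent refined data} if for every fibre $A$ we have $\mls'_A=\lambda(A)\,\mls_A$ for some $\lambda(A)>0$, and $\Tau'_A=\Tau_A$. They have \emph{equivalent reduced data} if this holds for every essential fibre, with $\Tau_A$ and $\Tau'_A$ replaced by their images in $H^1(\Gamma_A;U_A)$.
\end{df}

For $A=\Lambda_v$ the refined condition is \textsc{Grensing}'s, because restriction to the finite index subgroup $\Delta_v$ is injective in real cohomology.

Put $Y=Y_Z$, with $Y=X$ if $m=0$. The group $\Gamma$ acts cocompactly on $Y$. Since $\Phi$ coarsely preserves the cosets of $Z$, it induces an equivariant quasi-isometry $\overline\Phi\colon Y\to Y'$. The image of $P_A$ in $Y$ is the product of $Y_A$ with an affine space over $U_A$.

For $v\in\T_A$ the set $M_v$ and its walls are unions of flats $\{y\}\times E_A$. Their images in $Y_A$ are denoted by the same letters. Lifting paths to $Y_A\times\{0\}$ shows that the statements about paths in Lemma~\ref{lem:sep} remain true in $Y_A$, and in particular in $Y$.

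\begin{lem}\label{lem:regular}
Let $A$ be a fibre or $A=Z$. There is an $r\in\Gamma$, independent of $X$, which centralizes $A$ and is regular for $\Gamma_A\act Y_A$. If $\rk A<k-1$, it is hyperbolic on $\T$.
\end{lem}

\begin{proof}
For $A=\Lambda_v$ take any $r\in\Delta_v$ of infinite order modulo $\Lambda_v$.

Otherwise write $A=\Lambda_\sigma$ and choose an edge path $v_0,\dots,v_n$ in $\sigma$ which visits every vertex. If it first backtracks at $v_i$, apply to $v_i,\dots,v_n$ an element of $\Delta_{v_i}$ which moves $v_{i+1}$. This does not change $\Lambda_{v_i}\cap\dots\cap\Lambda_{v_n}$. After finitely many steps we obtain a segment $[v,w]$ with $v\neq w$ and $\Lambda_{[v,w]}=A$. Choose $a\in\Delta_v$ moving its first edge and $b\in\Delta_w$ moving its last edge. Then $r=ab$ centralizes $A$ and translates a line of $\T_A$ containing $[v,w]$ by $2d(v,w)$.

Since $\pi$ is coarsely Lipschitz, the distance between $M_u$ and $M_{u'}$ in $Y_A$ tends to infinity with $d(u,u')$. Hence the semisimple isometry $r$ has an axis $c$ in $Y_A$. For the same reason, an element of $\Delta_v$ fixing $r^+$ or $r^-$ fixes the corresponding end of $\T$, and so fixes a specified edge at $v$. Thus $r^\pm$ have infinite orbits.

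Let $e,f$ be the edges of the axis in $\T$ just before and after $[v,w]$, and let $o=c(0)$. By \eqref{eq:between} and (W1), the convex function $d(\cdot,F_f)$ has bounded sublevel sets on $F_e\subset Y_A$. So it is at least $\kappa\,d(\cdot,o)-O(1)$ for some $\kappa>0$. Suppose that $c$ bounds a flat half-plane, and fix an integer $N\geqslant4/\kappa$. For large $R$, Lemma~\ref{lem:sep} shows that the semicircle of radius $R$ about $o$ contains $N$ non-overlapping arcs, the $j$-th of which joins points within bounded distance of $r^{2j}F_e$ and $r^{2j}F_f$. Each has length at least $\kappa R-O(1)$. The semicircle then has length at least $4R-O(1)$, which is absurd.
\end{proof}

\section{Retrieval of geometric data}

That a Euclidean factor obstructs continuous extensions was observed in \cite{BR} and in the introduction of \cite{CK}. Here the factor $E_A$ forces $\Phi$ to be asymptotically affine along $\Gamma_A$, and a regular element then forces it to be a homothety on $Y_A$. For the rigidity of genuinely affine maps see \cite{BMS}.

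\begin{prop}\label{prop:retrieve}
If $\Phi$ is weakly straight, the refined data are equivalent. If $\overline\Phi$ is weakly straight, the reduced data are equivalent.
\end{prop}

\begin{proof}
We prove the first statement. For the second, take $A$ essential and replace $X$ by $Y$ and $A_\RR$ by $U_A$ throughout.

Let $y\in Y_A$ and $y'\in Y'_A$ be fixed by $A$. For $\gamma\in\Gamma_A$ put $\delta(\gamma)=d(y,\gamma y)$ and $b(\gamma)=\tau'_A(\gamma)-\tau_A(\gamma)$. The points $\gamma a(y,0)=(\gamma y,\tau_A(\gamma)+\rho_A(\gamma)a)$ with $a\in A$ form a net in $\{\gamma y\}\times E_A$, uniformly in $\gamma$. Therefore
\begin{equation}\label{eq:form}
\Phi(\gamma y,u)=(\gamma y',u+b(\gamma))+O(1)\qquad(\gamma\in\Gamma_A,\ u\in A_\RR).
\end{equation}
In particular $1+\delta$ and $1+\delta'$ are comparable, and $b=O(1+\delta)$.

Take $r$ from Lemma~\ref{lem:regular}, and put $\lambda=\mls'_A(r)/\mls_A(r)$ and $\beta_0=b(r)/\mls_A(r)$. Note that $b(r^j)=j\,b(r)$. Consider a sequence with $\delta_n=\delta(\gamma_n)\to\infty$. After passing to a subsequence,
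\[
\gamma_ny\to\eta\in\vb Y_A,\qquad\delta'(\gamma_n)/\delta_n\to\alpha>0,\qquad b(\gamma_n)/\delta_n\to\beta .
\]
Suppose $\eta\ne r^+$ and choose $j_n>0$ with $\delta(r^{j_n})/\delta_n\to1$. Fix $u\in A_\RR$. By (R4), the point $(y,0)$ lies within $o(\delta_n)$ of the segment from $(\gamma_ny,\delta_nu)$ to $(r^{j_n}y,-\delta_nu)$. By weak straightness, $(y',0)$ lies within $o(\delta_n)$ of a point on the segment from
\[
(\gamma_ny',\ \delta_nu+b(\gamma_n))\qquad\text{to}\qquad(r^{j_n}y',\ -\delta_nu+b(r^{j_n})).
\]
The first coordinates show that this point divides the segment asymptotically in the ratio $\alpha:\lambda$. The second coordinates then give
\[
\lambda(u+\beta)+\alpha(-u+\beta_0)=0 .
\]
As $u$ is arbitrary and $A_\RR\neq0$, we get $\alpha=\lambda$ and $\beta=-\beta_0$. If $\eta\ne r^-$, the same argument with $r^{-1}$ gives $\alpha=\lambda$ and $\beta=\beta_0$. By regularity some limit $\eta$ differs from both $r^+$ and $r^-$, so $\beta_0=0$. Consequently
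\[
\delta'=\lambda\delta+o(\delta)\qquad\text{and}\qquad b=o(\delta).
\]
Evaluating the first relation on powers gives $\mls'_A=\lambda\,\mls_A$.

Suppose that $b$ is not a coboundary, so that the affine isometric action $\gamma*u=\rho_A(\gamma)u+b(\gamma)$ has no fixed point. Fixed sets are affine subspaces of a finite-dimensional space, so some finite symmetric set $S\ni1$ has no common fixed point. Move the origin to a minimum of the quadratic polynomial $\sum_{s\in S}\|s*u-u\|^2$. This changes $b$ by a bounded function, and the vanishing of the derivative reads $\sum_{s\in S}b(s)=0$. By the cocycle identity, $b$ also has mean zero over the words of any given length $N$ in $S$.

The span $W\ne0$ of $b(\langle S\rangle)$ is invariant under $\rho_A(\langle S\rangle)$, and it is spanned by $b(S^N)$ for some $N$. Thus $0$ is interior to the convex hull of $b(S^N)$ in $W$. So there is a $\kappa>0$ such that each unit vector $w\in W$ satisfies $\langle b(g),w\rangle\geqslant\kappa$ for some $g\in S^N$. Fix $w$. Using $b(\gamma g)=b(\gamma)+\rho_A(\gamma)b(g)$, we find inductively $\gamma_n\in S^{nN}$ with $\langle b(\gamma_n),w\rangle\geqslant\kappa n$. Since $\delta(\gamma_n)=O(n)$, this contradicts $b=o(\delta)$. Hence $\Tau'_A=\Tau_A$.
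\end{proof}

\begin{prop}\label{prop:conj}
The boundaries $\vb X$ and $\vb X'$ are equivariantly homeomorphic if and only if $\overline\Phi$ is straight.
\end{prop}

\begin{proof}
We have $\vb X=\vb Y*S$ and $\vb X'=\vb Y'*S$, where $S$ is the sphere of rays in $Z_\RR$, empty if $m=0$. In both joins $\Gamma$ acts on $S$ through $\rho_Z$. If $\overline\Phi$ is straight, then $\vb\overline\Phi*\mathrm{id}_S$ is an equivariant homeomorphism by Lemma~\ref{lem:straight}.

Conversely, take $r$ from Lemma~\ref{lem:regular} for $A=Z$. Its conjugates act trivially on $S$ and have no common fixed point in $\vb Y$ or $\vb Y'$. So $S$ is their common fixed set in both joins, and every equivariant homeomorphism preserves it. Restrict such a homeomorphism to $\vb Y$ and compose with the projection $\vb X'\setminus S\to\vb Y'$. The result is continuous and equivariant, so Lemmas~\ref{lem:rankone}(b) and~\ref{lem:straight} apply.
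\end{proof}

\section{Proof of Theorem A}

For $s>0$ let $X_s$ be obtained from the disjoint union of the spaces $M_v$ and the collars $F_e\times[0,s]$ by identifying, for each edge $e$ with endpoints $v,w$, the two ends of the collar with $F_e\subset M_v$ and $F_e\subset M_w$. By the gluing theorem \cite[II.11]{BH} and the local finiteness of the walls, $X_s$ is a locally compact Hadamard space, and $\Gamma$ acts on it geometrically. Each $M_v$ is a closed convex $\Gamma_v$-invariant subset of $\Min_{X_s}(\Lambda_v)$. Hence the data of $X_s$ at the fibres $\Lambda_v$ are those of $X$.

Fix an edge $e$ with endpoints $v,w$. Since $k\geqslant3$, the group $A=\Lambda_v\cap\Lambda_w$ is a fibre, and it is essential if $k-m\geqslant3$. The union of the spaces $M_u$ and the collars over $\T_A$ is closed, convex and $\Gamma_A$-invariant. The translations by $A_\RR$ on these pieces are compatible with the gluing, so the union splits as $Q_s\times E_A$. We can therefore compute $\mls_A$ in $Q_s$, which is again a tree of spaces with flat collars of width $s$.

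For $\gamma\in\Lambda_e\setminus A_\RR$ the length $|\gamma|_{Q_s}$ is the distance from $\gamma$ to $A_\RR$ in $\Lambda_e\otimes\RR$. It is positive and independent of $s$. Now let $s<t$ and take $r$ from Lemma~\ref{lem:regular}. Compressing the collars linearly defines an equivariant $1$-Lipschitz map $Q_t\to Q_s$, which strictly shortens every segment crossing a collar. Since $r$ is hyperbolic on $\T_A$, its axes in $Q_t$ cross collars. Thus $|r|_{Q_s}<|r|_{Q_t}$.

The functions $\mls_A$ of $X_s$ and $X_t$ are therefore not proportional. Theorem~A now follows from Lemma~\ref{lem:straight} and Propositions~\ref{prop:retrieve} and~\ref{prop:conj}.\qed

\begin{ex}
Let $\Sigma$ be a compact orientable non-positively curved surface of positive genus whose boundary consists of $k-1$ geodesics of length $1$ with flat collars. Take two copies of $\Sigma\times(\RR/\ZZ)^{k-1}$. Glue their $j$-th boundary tori by the isometry which exchanges the boundary circle with the $j$-th circle factor. The result is a closed generalized graph manifold with $m=0$, and the spaces $X_s$ cover smooth metrics on it. So in every dimension $k+1\geqslant4$ there is a closed manifold with a continuum of non-positively curved Riemannian metrics which have the same geometric data in the sense of \cite{Gr} and pairwise non-conjugate boundary actions.
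\end{ex}

\section{Proof of Theorem B}

In Sections~\ref{sec:scale}--\ref{sec:div} we assume that the reduced data are equivalent. We work in $Y$ and $Y'$, write $\Phi$ for $\overline\Phi$, and use $M_v$, $F_e$ and $P_A$ for the images of these sets in $Y$.

\subsection{Scale factors}\label{sec:scale}

Coboundaries of an orthogonal representation are bounded. So the reduced form of \eqref{eq:form} and Lemmas~\ref{lem:rankone}(a) and~\ref{lem:regular} give, for each essential fibre $A$,
\begin{equation}\label{eq:product}
\Phi(\gamma y,u)=(\gamma y',u)+O(1),\qquad d(y',\gamma y')=\lambda(A)\,d(y,\gamma y)+O(1).
\end{equation}
Here $\gamma\in\Gamma_A$ and $u\in U_A$, and the errors depend on $A$. We write $\lambda(v)$ for $\lambda(\Lambda_v)$. The second alternative below is the exceptional case found in rank $2$ in \cite{CK}.

\begin{lem}\label{lem:scale}
One of the following holds.
\begin{itemize}
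\item[(i)] After rescaling $X'$, we have $\lambda(A)=1$ for every essential fibre $A$, and the two norms on $U_A$ agree.
\item[(ii)] $k-m=2$, and for every edge $e$ with endpoints $v,w$ the lines $U_v,U_w\subset U_e$ are orthogonal and $\|\cdot\|'=\lambda(w)\|\cdot\|$ on $U_v$.
\end{itemize}
\end{lem}

\begin{proof}
Define a self-adjoint operator $S_e$ on $U_e$ by $\langle\cdot,\cdot\rangle'=\langle S_e\,\cdot,\cdot\rangle$. Let $A$ be essential and let $e$ have an endpoint in $\T_A$. For $\gamma\in\Lambda_e$, the image of $\tau_A(\gamma)$ in $U_A$ is the orthogonal projection of $\gamma\in U_e$, and $\mls_A(\gamma)$ is the length of the normal component. Coboundaries vanish on $\Lambda_e$. Hence $U_A$ has the same orthogonal complement for both inner products, and
\begin{equation}\label{eq:eigen}
S_e=\lambda(A)^2\quad\text{on }U_A^\perp\subset U_e .
\end{equation}

Suppose $\lambda(v)\ne\lambda(w)$ for the endpoints of some edge $e$. Then $\Lambda_v\cap\Lambda_w$ is not essential, by \eqref{eq:eigen}, so $k-m=2$. The eigenlines $U_v^\perp$ and $U_w^\perp$ are orthogonal, which gives the assertion of (ii) at $e$. Let $f$ be another edge, joining $v$ to $u$. Then $S_f$ has the distinct eigenvalues $\lambda(v)^2$ on $U_v^\perp$ and $\lambda(w)^2$ on $U_v$. Its eigenline $U_u^\perp$ differs from $U_v^\perp$, so it equals $U_v$, and $\lambda(u)=\lambda(w)\neq\lambda(v)$. Since $\T$ is connected, (ii) follows.

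Otherwise rescale so that $\lambda(v)=1$ for all $v$. If $v$ is an endpoint of $e$, then $S_e-1$ vanishes on $U_v^\perp$ and preserves $U_v$, and its restriction to $U_v$ does not depend on $e$. Its image is therefore one and the same subspace of all the spaces $U_v$. Intersecting over a finite subtree $\sigma$ with $\Lambda_\sigma=Z$ shows that this subspace is zero. So $S_e=1$ for all $e$, and \eqref{eq:eigen} gives (i).
\end{proof}

\subsection{Segments of bounded complexity}\label{sec:bounded}

In this subsection and the next, $\Gamma$ is of finite type. The \emph{complexity} of a segment of $\T$ is the least number of essential subsegments which cover its vertices. Single vertices are essential.

\begin{lem}\label{lem:bounded}
For each $N$ there is a $C$ with the following property. If $[v,w]$ has complexity at most $N$, and $x\in M_v$ and $y\in M_w$, then $\Phi([x,y])$ lies within $C\sqrt{1+d(x,y)}$ of $[\Phi x,\Phi y]$.
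\end{lem}

\begin{proof}
Suppose that (i) holds. There are finitely many orbits of essential fibres $A$, and $\Gamma_A$ acts coboundedly on $\bigcup_{u\in\T_A}M_u$. By \eqref{eq:product}, $\Phi$ changes distances on these unions by a uniformly bounded amount. Now cut geodesics in $Y$ and in $Y'$ at the walls between consecutive essential subsegments, using Lemma~\ref{lem:sep}. This shows that $\Phi$ changes distances on $\bigcup_{u\in[v,w]}M_u$ by $O(N)$. The segment $[x,y]$ lies within $D$ of this union, so \eqref{eq:excess} gives the claim.

In case (ii) we use a variant of the templates of \cite{CK}. The segment $[v,w]$ has vertices $v_1,\dots,v_n$ with $n\leqslant N$. Let $\ell_i^-,\ell_i^+\subset H_{v_i}$ be the lines of its two edges at $v_i$, except that $\ell_1^-$ and $\ell_n^+$ are the projections of the points $x$ and $y$. Form a tree $K_i$ by joining disjoint copies of $\ell_i^\pm$ by a copy of a shortest segment between them. By (W2) and hyperbolicity, the natural map $K_i\to H_{v_i}$ changes distances by a uniformly bounded amount. Glue the products $K_i\times\RR$ along the walls. This gives a Hadamard space $K$ containing $x$ and $y$, and a natural map $\iota\colon K\to Y$.

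By orthogonality, the gluing exchanges the tree direction and the $\RR$-direction. In the $i$-th product give the tree direction the colour $i$ and the $\RR$-direction the colour $i+1$, modulo $2$. By (ii), $\lambda$ takes two values, which alternate along $\T$. Let $K'$ be $K$ with the two colours rescaled by these values, so that $K_i$ is rescaled by $\lambda(v_i)$. By \eqref{eq:product}, the maps $\iota\colon K\to Y$ and $\Phi\iota\colon K'\to Y'$ change distances in each product by a bounded amount. By Lemma~\ref{lem:sep} they change all distances by $O(N)$.

The spaces $K$ and $K'$ have the same unparametrized geodesics. Indeed, $K$ is locally a cone over a finite graph whose edges correspond to quadrants with one side of each colour. A piecewise linear path is a geodesic if and only if at no break point are its two directions joined in the link by an embedded path of length less than $\pi$. An embedded path in the link develops into the circle of directions of $\RR^2$, with the colours on the two axes. The change of metric acts there by a diagonal linear map, and such a map preserves the property of an arc being shorter than $\pi$.

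Let $g$ be the common geodesic from $x$ to $y$. By \eqref{eq:excess}, $\iota(g)$ lies within $C\sqrt{1+d(x,y)}$ of $[x,y]$, and $\Phi\iota(g)$ lies within a similar distance of $[\Phi x,\Phi y]$. The path $\iota(g)$ projects onto $[x,y]$, so every point of $[x,y]$ is as close to $\iota(g)$. The claim follows.
\end{proof}

\subsection{Sublinear divergence}\label{sec:div}

We next show that the complexity is bounded wherever $\Phi([x,y])$ is linearly far from $[\Phi x,\Phi y]$. This rests on the following lemma, which holds in both $Y$ and $Y'$.

\begin{lem}\label{lem:trans}
There is a $C$ with the following property. If the segment between two edges $e,f$ is not essential, then all $x,z\in F_e$ satisfy
\[
d(x,z)\leqslant C\bigl(1+d(x,F_f)+d(z,F_f)\bigr).
\]
\end{lem}

\begin{proof}
Let $R$ be the expression in brackets, and let $e=e_0,v_1,e_1,\dots,v_n,e_n=f$ be the path from $e$ to $f$. By Lemma~\ref{lem:sep}, each $F_{e_i}$ contains points $x_i,z_i$ within $O(R)$ of $x,z$, where $x_0=x$ and $z_0=z$. Put $J_i=z_i-x_i\in U_{e_i}$. By (W2), $J_i$ lies within $O(R)$ of $U_{v_{i+1}}$ for $i<n$.

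Let $V_i$ be the space $U_A$ for $A=\Lambda_{[v_1,v_i]}$. We show that $J_0$ lies within $O(R)$ of $V_i$, which we know for $i=1$. Suppose $J_0=a+O(R)$ with $a\in V_i$, and $V_{i+1}\ne V_i$. Translation by $a$ is an isometry of $P_A$ which preserves $F_{e_0}$ and $F_{e_i}$. Hence $J_i=a+O(R)$, and $a$ lies within $O(R)$ of $U_{v_{i+1}}$. As $\Gamma$ is of finite type, there are only finitely many configurations $V_i,U_{v_{i+1}}\subset U_{e_i}$ up to isometry. So $a$ lies within $O(R)$ of their intersection $V_{i+1}$.

The constant grows only when the dimension drops, which happens fewer than $k$ times. Since $V_n=0$, the lemma follows.
\end{proof}

Let $c\colon[0,l]\to Y$ be the unit speed geodesic from $x$ to $y$, and put
\[
h(t)=d(\Phi c(t),[\Phi x,\Phi y]).
\]
No constant in the rest of this subsection depends on $x$ or $y$.

\begin{lem}\label{lem:count}
For each $\delta>0$ there is an $N$ such that the following holds for all sufficiently large $t$. If $h\geqslant\delta t$ on an interval $[a,b]\subset[0,2t]\cap[0,l]$, then $c(a)\in N_{2D}(M_v)$ and $c(b)\in N_{2D}(M_w)$ for some segment $[v,w]$ of complexity at most $N$.
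\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sep} to $c$ and to $[\Phi x,\Phi y]$, with the same segment of $\T$. Let $[v,w]$ be the subsegment corresponding to $[a,b]$. Let $f_1$ be its first edge, and let $f_{j+1}$ be its first edge after $f_j$ for which the segment between $f_j$ and $f_{j+1}$ is not essential. If this yields $n$ edges, the complexity of $[v,w]$ is at most $2n+3$. We may assume $n\geqslant3$.

There are points $p_j\in\Phi c([a,b])$ and $q_j\in[\Phi x,\Phi y]$ within bounded distance of $F'_{f_j}$, each family occurring in order. All $p_j$ lie within $O(t)$ of $\Phi x$. Hence $\Phi x$ and $p_{n-1}$ lie within $O(t)$ of $F'_{f_n}$, and by convexity so does $q_{n-1}\in[\Phi x,q_n]$. Lemma~\ref{lem:trans} gives $d(p_{n-1},q_{n-1})=O(t)$, and thus $d(\Phi x,q_{n-1})=O(t)$. The same lemma gives
\[
\delta t\leqslant d(p_j,q_j)\leqslant C\bigl(1+d(p_j,p_{j+1})+d(q_j,q_{j+1})\bigr).
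\]
Summing over $j\leqslant n-2$ yields $(n-2)\,\delta t\leqslant C'(n+t)$. For $t\geqslant2C'/\delta$ this bounds $n$.
\end{proof}

\begin{prop}\label{prop:straight}
If $\Gamma$ is of finite type and the reduced data are equivalent, then $\overline\Phi$ is straight.
\end{prop}

\begin{proof}
Choose $L\geqslant1$ such that $d(\Phi p,\Phi q)\leqslant L\,d(p,q)+L$ always holds, and such that $\Phi$ is $L$-bi-Lipschitz on pairs at distance at least $L$. Given $\alpha\in(0,1)$, put
\[
\mu=\frac{\alpha}{4L},\qquad\delta=\frac\mu L,\qquad\eta=\frac\delta{2L}.
\]
It suffices to derive a contradiction from $h(t_0)>\alpha t_0$ when $t_0$ is large in terms of $\alpha$. For $j\in\ZZ$ let $t_j=(1+\eta)^jt_0$. Where they are defined, let $h_j=h(t_j)$, $z_j=\Phi c(t_j)$ and
\[
g_j=\frac{h_{j+1}-h_j}{d(z_j,z_{j+1})}.
\]

Since $h(t)\leqslant Lt+L$, there is a largest $j_0<0$ with $h_{j_0}\leqslant\alpha t_0/2$, and $t_{j_0}\geqslant\alpha t_0/(8L)$. All steps $t_{j+1}-t_j$ with $j\geqslant j_0$ therefore exceed $L$. Between $t_{j_0}$ and $t_0$ the function $h$ increases by more than $\alpha t_0/2$, while the distances $d(z_j,z_{j+1})$ sum to at most $Lt_0$. So there is an $i$ with $j_0\leqslant i<0$ such that
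\[
g_i\geqslant2\mu\qquad\text{and}\qquad h_{i+1}>\alpha t_0/2\geqslant\delta t_{i+1}.
\]

We show by induction that $t_j\leqslant l$ and $h_j\geqslant\delta t_j$ for all $j>i$, which is absurd. Assume this up to $j$. Then $h\geqslant\delta t_j/3$ on $[t_{j-1},t_{j+1}]\cap[0,l]$. As $h(l)=0$, we get $t_{j+1}<l$. By Lemmas~\ref{lem:count} and~\ref{lem:bounded} and the convexity of the metric, $z_j$ lies within $C\sqrt{t_j}$ of $[z_{j-1},z_{j+1}]$, where $C$ depends only on $\alpha$. The distance to $[\Phi x,\Phi y]$ is convex along this segment and $1$-Lipschitz, and $d(z_j,z_{j\pm1})\geqslant\eta t_j/(2L)$. Hence
\[
g_j\geqslant g_{j-1}-C'\,t_j^{-1/2}.
\]
These losses form a geometric series with sum $O(t_0^{-1/2})$, which is less than $\mu$ for large $t_0$. Therefore $g_j\geqslant\mu$, and
\[
h_{j+1}\geqslant h_j+\mu(t_{j+1}-t_j)/L\geqslant\delta t_{j+1}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

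From here on, $\Phi$ again denotes the map $X\to X'$.

\begin{proof}[Proof of Theorem B]
The two implications follow from Lemma~\ref{lem:straight} and Propositions~\ref{prop:retrieve} and~\ref{prop:conj}. The converse of (2) follows from Propositions~\ref{prop:straight} and~\ref{prop:conj}. For $m=0$, Proposition~\ref{prop:straight} and Lemma~\ref{lem:straight} give the converse of (1).

For $m>0$ the converse of (1) needs no finiteness condition. By \eqref{eq:form} and Lemma~\ref{lem:rankone}(a) for the fibre $Z$, on $Y\times E_Z$ the map $\Phi$ is a composition of two maps. The first rescales $Y$ and changes the inner product of $E_Z$, so it preserves geodesics. The second changes distances by a bounded amount, so it is straight by \eqref{eq:excess}. Hence $\Phi$ is straight.
\end{proof}

\begin{proof}[Proof of Corollary C]
The assertion about Tits boundaries is Proposition~\ref{prop:tits} below. By Theorem~B it remains to show that (3) holds if and only if the refined data are equivalent.

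Let the data be equivalent. Then case (i) of Lemma~\ref{lem:scale} holds, so after rescaling \eqref{eq:product} gives $|\gamma|_{X'}=|\gamma|_X$ on every $\Gamma_A$. Let $\gamma$ lie in a subgroup $G\cong\ZZ^2$. If $\gamma$ fixes a vertex $v$, it lies in $\Gamma_{\Lambda_v}$. Otherwise $G$ translates the axis of $\gamma$ in $\T$, and an infinite subgroup of $G$ fixes this axis pointwise. By \eqref{eq:between}, $\Lambda_\sigma$ is then infinite for every segment $\sigma$ of the axis. If $A=\Lambda_\sigma$ has least rank among these groups, the axis lies in $\T_A$. So $\Lambda_{\gamma\sigma}$ virtually contains $A$, and $\gamma\in\Gamma_A$. This proves (3).

Assume (3) and let $A$ be a fibre. Since $m=0$, the fibres contained in $A$ include a full flag of $A_\RR$. They are finite in number and permuted by the orthogonal group $\rho_A(\Gamma_A)$, which is therefore finite. An element $\gamma\in\ker\rho_A$ centralizes a subgroup $A_0$ of finite index in $A$. For $a\in A_0$, some power of $\gamma a$ lies in a copy of $\ZZ^2$, whence
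\[
\mls'_A(\gamma)^2+\|\tau'_A(\gamma)+a\|'^{\,2}=\lambda^2\bigl(\mls_A(\gamma)^2+\|\tau_A(\gamma)+a\|^2\bigr).
\]
Comparing these quadratic polynomials in $a$ gives $\|\cdot\|'=\lambda\|\cdot\|$, then $\tau'_A(\gamma)=\tau_A(\gamma)$, and then $\mls'_A(\gamma)=\lambda\,\mls_A(\gamma)$. As $\ker\rho_A$ has finite index, the data at $A$ are equivalent.
\end{proof}

\section{Groups of infinite type}

We now prove Theorem~D, which says that the refined data are equivalent if and only if $\Phi$ is weakly straight. One direction is Proposition~\ref{prop:retrieve}. For $m>0$ or $k=2$ the other direction was shown in the proof of Theorem~B. So we assume throughout this section that $m=0$, that $k\geqslant3$, and that the data are equivalent, but we impose no finiteness condition.

Rescale $X'$ as in Lemma~\ref{lem:scale}(i). By \eqref{eq:product}, $\Phi$ changes distances on each $\Gamma_A$-orbit by a bounded amount. The bound may now depend on $A$, and we compensate for this by recurrence.

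\subsection{Flat half-planes}

\begin{lem}\label{lem:singular}
Let $\varepsilon>0$. For all large integers $R$, every line $c$ in $X$ which bounds a flat half-plane satisfies $d(\Phi c(0),\Phi c(R))\leqslant(1+\varepsilon)R$.
\end{lem}

\begin{proof}
Using barycentres as in Lemma~\ref{lem:sep}, we may take $\Phi$ continuous and exactly equivariant. The isometric embeddings $p\colon\RR\times[0,\infty)\to X$, taken modulo $\Gamma$, form a compact metrizable space. The unit shift in the first variable acts on it, and the continuous functions $f_n(p)=d(\Phi p(0,0),\Phi p(n,0))$ form a subadditive cocycle. By \textsc{Schreiber}'s theorem \cite{Sch}, $\lim_n\max f_n/n$ is the supremum of $\kappa=\lim_n\frac1n\int f_n\,d\nu$ over all ergodic invariant probability measures $\nu$. So it suffices to show $\kappa\leqslant1$.

By the subadditive ergodic theorem and Poincar\'e recurrence, there is a half-plane $p$, with boundary line $c$, such that
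\[
d(\Phi c(0),\Phi c(\pm n))/n\to\kappa\qquad\text{and}\qquad\gamma_j^{-1}p(\,\cdot+n_j,\cdot\,)\to p
\]
for some $\gamma_j\in\Gamma$ and $n_j\to\infty$. If $\pi c$ is bounded on a half-line, Lemma~\ref{lem:sep} cuts each segment of that half-line into boundedly many pieces, each close to one $M_v$. Then $\kappa\leqslant1$. So assume that $\pi c$ is unbounded in both directions.

Choose $B$ such that $\pi(N_D(F_e))$ lies within $B$ of the midpoint of $e$, for all $e$. By convexity, $\pi c$ stays within $B$ of a midpoint between any two visits to it. Hence $\pi c$ converges to the two ends of a line $(e_i)_{i\in\ZZ}$ in $\T$. Let $s_i$ be the time of its last visit to the midpoint of $e_i$; these times increase with $i$.

The closed convex set $p^{-1}(N_D(F_{e_i}))$ meets all large semicircles about the origin. So it contains a ray issuing from $(s_i,0)$, at an angle $\theta_i$ to the positive axis. For $i'>i+2B$ the two rays are disjoint, which forces $\theta_{i'}\leqslant\theta_i$. Thus $\theta_i$ converges to some $\theta$ as $i\to\infty$.

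Fix $i$. Choose $t$ such that $\pi c(\pm t)$ lie on opposite sides of $e_i$, at distance more than $B+1$ from it. For large $j$ the same holds for $\pi c(n_j\pm t)$ and $\gamma_je_i$. So $\pi c$ visits the midpoint of $\gamma_je_i$ only during $[n_j-t,n_j+t]$, and $\gamma_je_i$ is an edge $e_{i(j)}$ of our line. Moreover $|s_{i(j)}-n_j|\leqslant t$, so $i(j)\to\infty$. Apply $\gamma_j^{-1}$ to the ray belonging to $e_{i(j)}$ and pass to a limit. This gives a ray of angle $\theta$ in $p^{-1}(N_D(F_{e_i}))$.

All the walls $F_{e_i}$ therefore have a common point at infinity. By (W1) and \eqref{eq:between}, $\Lambda_\sigma$ is infinite for every segment $\sigma$ of the line. Choose $A=\Lambda_\sigma$ of least rank, so that the line lies in $\T_A$. For large $j$ the segment $\gamma_j\sigma$ lies on the line, whence $\gamma_j\in\Gamma_A$. Since $d(c(n_j),\gamma_jc(0))\to0$, we get $d(\Phi c(0),\Phi c(n_j))\leqslant n_j+O(1)$, and so $\kappa\leqslant1$.
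\end{proof}

\subsection{Asymptotic cones}

Let $\Phi_\omega\colon X_\omega\to X'_\omega$ be the bi-Lipschitz homeomorphism induced on asymptotic cones, for any base points and any scales $l_n\to\infty$. The next proof uses the familiar relation between linear divergence and flat half-planes; compare \cite{KL}.

\begin{lem}\label{lem:detour}
If $x,y\in X_\omega$ are joined by a path which misses the interior of $[x,y]$, then $\Phi_\omega$ is $1$-Lipschitz on $[x,y]$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and $R\geqslant1/\varepsilon$ as in Lemma~\ref{lem:singular}. By cocompactness there is an integer $N$ with the following property. If a geodesic $c\colon[-NR,NR]\to X$ is the base of a flat half-strip $[-NR,NR]\times[0,\infty)$, then $c|_{[0,R]}$ is pointwise within $\frac12$ of a line bounding a flat half-plane.

There is then an $H$ such that the same conclusion, with $1$ in place of $\frac12$, holds whenever the endpoints of $c$ are the projections to $c$ of points $z_\pm$ with
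\begin{equation}\label{eq:far}
d(z_\pm,c)\geqslant H\bigl(1+d(z_-,z_+)\bigr).
\end{equation}
To see this, let $H\to\infty$, translate by $\Gamma$, and pass to a limit. By convexity the two segments from the endpoints of $c$ to $z_\pm$ are at distance at most $2NR+2t/H$ at time $t$. So they converge to asymptotic rays, and each of these makes at least a right angle with the limit of $c$. By \cite[II.9.3]{BH} they span a flat half-strip.

Write $[x,y]$ as a limit of geodesics $c_n$, and a given compact subsegment $[u,w]$ of its interior as the limit of $c_n([a_n,b_n])$. Approximate the given path by a broken geodesic. For $\omega$-almost all $n$ this yields a path of length $O(l_n)$ which joins the endpoints of $c_n$ and stays at distance at least $\delta l_n$ from $c_n([a_n,b_n])$, where $\delta>0$ is fixed.

For $t_j=a_n+jR\in[a_n,b_n]$ let $z_j$ be the first point of this path which projects to $c_n(t_j)$. These points occur in order, so $\sum_jd(z_{j-N},z_{j+N})=O(l_n)$. Thus \eqref{eq:far} holds for the pair $z_{j\pm N}$, except for a number of indices $j$ that is bounded independently of $n$. For all other $j$,
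\[
d(\Phi c_n(t_j),\Phi c_n(t_{j+1}))\leqslant(1+\varepsilon)R+C\leqslant(1+\varepsilon+C\varepsilon)R,
\]
where $C$ depends only on $\Phi$. Summing, passing to the limit and letting $\varepsilon\to0$ gives $d(\Phi_\omega u,\Phi_\omega w)\leqslant d(u,w)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
If $\Phi$ is not weakly straight, then in some cone the image of a segment is not contained in the segment with the same endpoints. Passing to a subsegment, we find $x\ne y$ such that $\Phi_\omega([x,y])$ meets $[\Phi_\omega x,\Phi_\omega y]$ only in the endpoints. Lemma~\ref{lem:detour} applies to $\Phi$ and, by symmetry, to its quasi-inverse. It gives
\[
\operatorname{length}\Phi_\omega([x,y])\leqslant d(x,y)\leqslant d(\Phi_\omega x,\Phi_\omega y).
\]
This contradicts the uniqueness of geodesics in $X'_\omega$.
\end{proof}

\begin{prop}\label{prop:tits}
Let $k\geqslant3$ and $m=0$. If $\Phi$ extends continuously, then $\vb\Phi$ is an isometry of the Tits boundaries.
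\end{prop}

\begin{proof}
By Lemma~\ref{lem:straight}, $\Phi$ and its quasi-inverse are straight. The data are equivalent by Proposition~\ref{prop:retrieve}, so this section applies. Take cones with constant base points. Then $\Phi_\omega$ maps segments onto segments, and it maps the limit of the ray to $\xi$ onto the limit of the ray to $\vb\Phi(\xi)$.

All comparison angles between two such limit rays equal the Tits angle of their endpoints. If this angle is positive and less than $\pi$, the rays span a flat sector, whose image under $\Phi_\omega$ is convex. Lemma~\ref{lem:detour} applies to every segment in the sector and, for the inverse map, to every segment in its image. So $\Phi_\omega$ is isometric on the sector, and the angle is preserved. The same holds for the inverse of $\vb\Phi$. Hence all Tits angles are preserved, and so is the Tits metric.
\end{proof}

\end{document}
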